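\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ub}{\underline{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A Two-Point Maximum Principle on Sasakian Manifolds]
{A Two-Point Maximum Principle for Transverse Fully Nonlinear
Equations on Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $C^{2,\alpha}$ estimate of Feng and Zheng for
transverse fully nonlinear equations with a $\mathcal C$-subsolution on a
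compact Sasakian manifold $M$. One maximum principle argument on $M\times M$
yields both the uniform bound and a modulus of continuity. It replaces the
Alexandroff--Bakelman--Pucci estimate, the blow-up and the Liouville theorem in
the original proof, and it needs none of the regularization or stability
estimates used in recent work on complex manifolds.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

The Reeb foliation of a Sasakian manifold carries a transverse K\"ahler
structure. The equations of K\"ahler geometry can therefore be posed for basic
functions, even when the leaf space is not a manifold (see \cite{BG}). El
Kacimi-Alaoui \cite{ElK} solved the transverse Monge--Amp\`ere equation. Feng
and Zheng \cite{FZ} treated the general class of equations that Sz\'ekelyhidi
\cite{Sz} had studied on Hermitian manifolds. Their existence results for
Hessian and Hessian quotient equations rest on one a priori estimate, of which
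we give a simpler proof.

Throughout, $(M,\phi,\xi,\eta,g)$ is a compact connected Sasakian manifold of
dimension $2n+1$, $n\ge2$, and $\omega=\frac12\mathrm d\eta$. We write
$\partial,\bar\partial$ for the basic Dolbeault operators. For a real
transverse $(1,1)$ form $\varpi$, let $\lambda(\varpi)\in\R^n$ be its
eigenvalues with respect to $\omega$. Given a smooth basic real $(1,1)$ form
$\beta$ and a smooth basic function $\psi$, the equation for a basic function
$u$ is
\begin{equation}\label{equ}
F(h):=f(\lambda(h))=\psi,\qquad h:=\beta+\ddb u,\qquad \lambda(h)\in\Gamma .
\end{equation}
Here $\Gamma\subsetneq\R^n$ is an open convex symmetric cone containing the
positive orthant $\Gamma_n$, and $f$ is a smooth symmetric function on $\Gamma$
such that
\begin{enumerate}
\item\label{a1} $f$ is concave and $f_i:=\partial f/\partial\lambda_i>0$ for
all $i$;
\item\label{a2} $\sup_{\partial\Gamma}f:=\sup_{\lambda'\in\partial\Gamma}
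\limsup_{\lambda\to\lambda'}f(\lambda)<\inf_M\psi$.
\end{enumerate}
Put $\Gamma^\sigma:=\{\lambda\in\Gamma:f(\lambda)>\sigma\}$.

\begin{defn}[\cite{Sz,FZ}]
A smooth basic function $\ub$ is a \emph{transverse $\mathcal C$-subsolution}
of \eqref{equ} if
$\big(\lambda(\beta+\ddb\ub)(p)+\Gamma_n\big)\cap\partial\Gamma^{\psi(p)}$
is bounded for every $p\in M$.
\end{defn}

The eigenvalues of $\beta+\ddb\ub$ are not required to lie in $\Gamma$.

\begin{thm}\label{mainthm}
Assume that \eqref{equ} has a transverse $\mathcal C$-subsolution $\ub$. Then
every smooth basic solution $u$ with $\sup_Mu=0$ satisfies
\[
\|u\|_{C^{2,\alpha}(M,g)}\le C\qquad\text{for all }0<\alpha<1,
\]
where $C$ is a uniform constant.
\end{thm}

A constant is called \emph{uniform} if it depends only on the Sasakian
structure, on $f$, on upper bounds for $\|\beta\|_{C^2}$, $\|\psi\|_{C^2}$ and
$\|\ub\|_{C^4}$, on a number
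$\sigma_0\in(\sup_{\partial\Gamma}f,\inf_M\psi]$, and on the numbers
$\kappa,R$ of Lemma \ref{lemsub}, which quantify the subsolution condition.
Theorem \ref{mainthm} is the main theorem of \cite{FZ}. There it is also
assumed that $\lim_{t\to\infty}f(t\lambda)=\sup_\Gamma f$ for every
$\lambda\in\Gamma$; we do not need this.

The proof in \cite{FZ} follows \cite{Sz}. The uniform bound comes from the
Alexandroff--Bakelman--Pucci estimate, as in B{\l}ocki \cite{Bl}. An estimate of
Hou--Ma--Wu type \cite{HMW} then bounds $|\partial\bar\partial u|$ by
$C(1+\sup|\partial u|^2)$. The gradient is the hardest step. It is bounded by a
blow-up argument and Sz\'ekelyhidi's extension of the Liouville theorem of Dinew
and Ko{\l}odziej \cite{DK}.

On complex manifolds, several recent papers avoid the Liouville theorem. The
closest to ours is that of Chu and Liu \cite{CL}, on the $k$-Hessian equation in
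the K\"ahler case. They show that a modulus of continuity, together with
\cite{HMW}, bounds the gradient. They obtain the modulus from the known
$L^\infty$ estimate, a logarithmic sup-convolution and a stability estimate of
Cheng and Xu \cite{CX}. Guo and Song \cite{GS} treat concave operators that
vanish on $\partial\Gamma$, with an admissible subsolution. They combine a known
$L^\infty$ estimate, a stability estimate proved by solving an auxiliary
Monge--Amp\`ere equation, and a new gradient computation, and they quote the
second order estimate from \cite{Sz}. See also \cite{Xu,ZZ,HZZ} for related
results on Hessian equations.

Our proof uses no stability estimate, regularization or auxiliary equation, and
no prior $L^\infty$ bound. After reducing to $\ub=0$ and $\min u=0$, we prove
directly that
\[
(1-t)u(y)\le(1+t)u(x)+\Lambda\,d(x,y)^\gamma .
\]
For $t$ near $1$ this gives the uniform bound, and for $t$ near $0$ it gives a
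modulus of continuity. The mechanism is as follows. If the inequality fails,
then the gradient of $u$ is large at the maximum of a suitable function on
$M\times M$. A concave change of $u(x)$ turns this gradient into a large
positive form of rank one. But adding any such form to a
$\mathcal C$-subsolution makes it a strict subsolution, and this contradicts the
concavity of $F$.

Doubling the variables with a H\"older penalty is the method of Ishii and Lions
\cite{IL}, and changing the unknown goes back to Bernstein. Comparing nearby
points through a holomorphic map that is isometric at one point is taken from
\cite{CX,CL}. The new point is to combine these devices with the rank-one form
of the subsolution condition. Our second order estimate is a shortened version
of the argument of \cite{CW,HMW,Sz}, and the interpolation that follows it is
that of \cite{CL}. Beyond linear elliptic theory and the calculus of functions
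of eigenvalues, we quote only the Evans--Krylov--Caffarelli theorem. As in
\cite{Sz,FZ}, it enters after $\partial\bar\partial u$ has been bounded.

Section \ref{secpre} fixes notation and restates the subsolution condition.
Section \ref{sec0} contains the two-point inequality and the zero order
estimate. The second order estimate is in Section \ref{sec2}. In Section
\ref{sec1} we bound the gradient and deduce Theorem \ref{mainthm}.

\section{Preliminaries}\label{secpre}

\subsection{Foliated Coordinates}
Near each point of $M$ there are coordinates $(s,z)\in\R\times\C^n$ with
$\xi=\partial_s$. In them, basic functions and forms involve $z$ only, and
$\omega=\mn\,g_{i\bar j}\,\mathrm dz_i\wedge\mathrm d\bar z_j$ is a K\"ahler
form in $z$. The projection to $z$ is a Riemannian submersion with geodesic
fibres (see \cite{BG}). So a basic function $v$ satisfies
\begin{equation}\label{basic}
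|\mathrm dv|_g^2=2|\partial v|^2,\qquad \Delta_gv=2\tr_\omega\ddb v,
\end{equation}
where $|\partial v|^2=g^{\bar ji}v_iv_{\bar j}$ and subscripts on $v$ denote
partial derivatives.

Let $d$ be the distance function of $g$. We fix a finite cover of $M$ by small
convex foliated charts, each relatively compact in a larger one on which $d^2$
is smooth and $d$ is comparable to the Euclidean distance. Every ball of
sufficiently small uniform radius lies in one of these charts.

\subsection{The Operator}
We have $\Gamma+\overline{\Gamma_n}\subset\Gamma$ and
\begin{equation}\label{trace}
\textstyle\sum_i\lambda_i>0\quad\text{on }\Gamma.
\end{equation}
Indeed, otherwise openness and averaging over permutations would give
$-(1,\dots,1)\in\Gamma$, and then $\Gamma=\R^n$.

We use the following standard facts (see \cite{CNS,Ge,Sp}). The Hermitian
matrices with eigenvalues in $\Gamma$ form an open convex set, which is stable
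under adding nonnegative matrices. On this set $F$ is smooth and concave. At
$\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, for $X$ Hermitian,
\begin{equation}\label{deriv}
\begin{split}
DF(X)&=\sum_if_iX_{ii},\\
D^2F(X,X)&=\sum_{i,j}f_{ij}X_{ii}X_{jj}
+\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|X_{ij}|^2 .
\end{split}
\end{equation}
The quotients, read as limits when $\lambda_i=\lambda_j$, are nonpositive. By
the first formula, $F$ strictly increases when a nonzero nonnegative matrix is
added. Whenever we write $F(\varpi)\ge c$ or $F(\varpi)>c$, the assertion
includes $\lambda(\varpi)\in\Gamma$.

\subsection{Subsolutions}
The subsolution enters only through the next lemma (compare
\cite[Section 2]{Sz}).

\begin{lem}\label{lemsub}
Under the hypotheses of Theorem \ref{mainthm} there are $\kappa\in(0,1)$ and
$R\ge1$, independent of the solution, such that
\begin{equation}\label{sub}
F\big(\beta+\ddb\ub-\kappa\omega+\mn\,\zeta\wedge\bar\zeta\big)\ge\psi+\kappa
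\end{equation}
at every $p\in M$, for every transverse $(1,0)$ covector $\zeta$ at $p$ with
$|\zeta|^2\ge R$.
\end{lem}

\begin{proof}
Write $\beta'=\beta+\ddb\ub$. Fix $p$, let $\sigma=\psi(p)$, and let
$\mu=\lambda(\beta'(p))$ in decreasing order. Since the equation has a solution,
$f$ takes the value $\sigma$. Hence $\Gamma^\sigma$ is nonempty and contains
$\mu+(a,\dots,a)$ for all large $a$. For large $T$, the convex set
\[
E=\Big\{\lambda\in\mu+\Gamma_n:\ \sum_i(\lambda_i-\mu_i)>T\Big\}
\]
meets $\Gamma^\sigma$ but not $\partial\Gamma^\sigma$. So
$E\subset\Gamma^\sigma$, and by \eqref{a2},
$\overline E\subset\{\lambda\in\Gamma:f(\lambda)\ge\sigma\}$. If $|\zeta|=1$,
the ordered eigenvalues of $\beta'+T\mn\,\zeta\wedge\bar\zeta$ lie in
$\overline E$ by the min-max principle. Strict monotonicity now gives
\[
F\big(\beta'+R\mn\,\zeta\wedge\bar\zeta\big)>\psi(p)\qquad\text{for }R>T.
\]
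The sets of pairs $(p,\zeta)$ with $|\zeta|=1$ where this inequality holds are
open and increase with $R$. They cover the compact unit sphere bundle, so one
$R$ serves for all pairs. Compactness then gives $\kappa$ such that \eqref{sub}
holds for $|\zeta|^2=R$, and monotonicity extends it to $|\zeta|^2\ge R$.
\end{proof}

Inequality \eqref{sub} survives, with $\kappa/2$ in place of $\kappa$, under
small $C^0$ perturbations of $\beta$ and $\psi$. Our estimates are therefore
uniform over compact families of data, as the continuity method requires.

From now on we replace $\beta$ by $\beta+\ddb\ub$ and $u$ by $u-\ub$ plus a
constant, so that
\[
\ub=0,\qquad \min_Mu=0,\qquad N:=\max_Mu .
\]
It suffices to bound this new $u$ in $C^3$. The letter $C$ denotes uniform
constants, and the constants implied by $O(\cdot)$ are uniform.

\section{Zero Order Estimate}\label{sec0}

We begin with the two-point inequality. Its constants must not depend on $N$,
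which is not yet known to be bounded.

\begin{thm}\label{thmtwo}
Given $\tau\in(0,1)$ and $b\ge1$, there are $\gamma\in(0,1)$ and $\Lambda>0$,
depending only on $\tau$, $b$ and uniform constants, with the following
property. If $t\in[\tau,1)$ and $(1-t)N\le b$, then
\begin{equation}\label{two}
(1-t)u(y)\le(1+t)u(x)+\Lambda\,d(x,y)^\gamma\qquad\text{for all }x,y\in M.
\end{equation}
\end{thm}

\begin{proof}
Let $\chi(a)=a+t\log(1+a)$ for $a\ge0$. Then $a\le\chi(a)\le(1+t)a$,
$1\le\chi'\le2$ and $\chi''=-t/(1+a)^2$. It is enough to show that
\[
\Phi(x,y)=(1-t)u(y)-\chi(u(x))-\Lambda\,d(x,y)^\gamma
\]
is nonpositive. Suppose that $\Phi$ has a positive maximum at $(x_0,y_0)$, and
put $\ell=d(x_0,y_0)$. Since $\Phi\le0$ on the diagonal and $(1-t)u\le b$,
\begin{equation}\label{size}
\ell>0,\qquad u(x_0)\le b,\qquad \Lambda\ell^\gamma\le b .
\end{equation}
For $\Lambda\ge b$ it follows that $\ell\le\ell^\gamma\le b/\Lambda\le1$. So for
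large $\Lambda$ both points lie in one of our charts. Differentiating $\Phi$ in
$x$ gives $\chi'\,|\mathrm du(x_0)|_g=\Lambda\gamma\ell^{\gamma-1}
\ge\Lambda\gamma$. By \eqref{basic},
\begin{equation}\label{biggrad}
|\partial u(x_0)|^2\ge\Lambda^2\gamma^2/8 .
\end{equation}

Next we move the two points together. Choose $U\in\mathrm{GL}(n,\C)$ with
$U^*\omega(y_0)=\omega(x_0)$ and $U=\mathrm{Id}+O(\ell)$; it can be built from
the square roots of $(g_{i\bar j})$ at the two points. For small $z\in\C^n$ set
\[
x(z)=x_0+(0,z),\qquad y(z)=y_0+(0,Uz),\qquad \rho(z)=d(x(z),y(z))^2 .
\]
By Taylor's formula, $d(x,y)^2$ is a quadratic form in $y-x$ whose coefficients
are fixed smooth functions of $(x,y)$. The map $z\mapsto y(z)-x(z)$ is affine,
and both its value and its derivative at $0$ are $O(\ell)$. Hence
$D^2\rho(0)=O(\ell^2)$. As $\rho^{\gamma/2}$ is a concave function of $\rho$,
\eqref{size} gives at $z=0$
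\[
\Lambda\ddb\rho^{\gamma/2}\le\tfrac12\Lambda\gamma\ell^{\gamma-2}\ddb\rho
\le C\gamma b\,\omega .
\]
Since $\Phi(x(z),y(z))$ has a maximum at $z=0$, we get
\[
\chi'\ddb u(x_0)\ge(1-t)\,U^*\big(\ddb u(y_0)\big)
-\chi''\mn\,\partial u\wedge\bar\partial u(x_0)-C\gamma b\,\omega ,
\]
where $\chi'$ and $\chi''$ are evaluated at $u(x_0)\le b$. Put
\[
\theta=\frac{1-t}{\chi'}\in(0,1-\tau],\qquad
\zeta=\Big(\frac{\tau}{8b^2}\Big)^{1/2}\partial u(x_0),
\]
and note that $-\chi''/\chi'\ge\tau/(8b^2)$. Divide by $\chi'$, add
$\beta(x_0)$, and use $U^*\beta(y_0)=\beta(x_0)+O(\ell)$. With a uniform
$C_1\ge1$, the result is
\[
h(x_0)\ge\theta\,U^*h(y_0)+(1-\theta)\beta(x_0)
-C_1(\gamma b+\ell)\,\omega+\mn\,\zeta\wedge\bar\zeta .
\]
Now fix $\gamma=\kappa\tau/(2C_1b)$. Then take $\Lambda$ so large that
$C_1\ell\le\kappa\tau/2$ and, by \eqref{biggrad}, $|\zeta|^2\ge R$. Since
$\tau\le1-\theta\le1$,
\[
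h(x_0)\ge\theta\,U^*h(y_0)
+(1-\theta)\big(\beta(x_0)-\kappa\omega+\mn\,\zeta\wedge\bar\zeta\big).
\]
By the choice of $U$, the form $U^*h(y_0)$ at $x_0$ has the same eigenvalues as
$h$ at $y_0$. Monotonicity, concavity and \eqref{sub} therefore yield
\[
\psi(x_0)\ge\theta\,\psi(y_0)+(1-\theta)\big(\psi(x_0)+\kappa\big).
\]
Thus $\kappa\tau\le\theta\big(\psi(x_0)-\psi(y_0)\big)\le C\ell\le Cb/\Lambda$,
which is false for large $\Lambda$.
\end{proof}

\begin{thm}\label{thm0}
We have $N\le C$. Moreover, for each $\varepsilon\in(0,1)$ there is $r>0$,
depending only on $\varepsilon$ and uniform constants, such that
$|u(x)-u(y)|\le\varepsilon$ whenever $d(x,y)\le r$.
\end{thm}

\begin{proof}
We may assume $N\ge2$ for the first claim. Apply Theorem \ref{thmtwo} with
$\tau=\frac12$, $b=1$ and $t=1-1/N$, taking for $x$ a minimum point of $u$. This
gives $u(y)\le N\Lambda\,d(x,y)^\gamma$ with $\Lambda$ and $\gamma$ uniform. So
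$u\le N/2$ on a ball of uniform radius, and the mean value $\bar u$ of $u$ on
$M$ is at most $(1-c)N$ for a uniform $c>0$. On the other hand,
$\Delta_gu\ge-C$ by \eqref{basic} and \eqref{trace}. Let $G\ge0$ be a Green
function of $g$. At a maximum point $p$ of $u$,
\[
N=\bar u-\int_MG(p,\cdot)\,\Delta_gu\;\mathrm{dvol}_g\le(1-c)N+C .
\]
Hence $N\le C/c$.

For the second claim, let $b\ge1$ be a uniform bound for $N$ and take
$t=\tau=\varepsilon/(4b)$. Then \eqref{two} gives
$u(y)-u(x)\le\varepsilon/2+\Lambda\,d(x,y)^\gamma$ for all $x,y$.
\end{proof}

\section{Second Order Estimate}\label{sec2}

The next estimate is of Hou--Ma--Wu type. We arrange the computation so that it
needs no perturbation of the eigenvalues, no dichotomy for subsolutions, and no
separate treatment of a very negative eigenvalue.

\begin{thm}\label{thm2}
Let $K=1+\sup_M|\partial u|^2$. Then $\sup_M|\partial\bar\partial u|\le CK$.
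\end{thm}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $h$. By \eqref{trace},
$\lambda_1>0$ and $|\lambda_i|\le n\lambda_1$. Consider
\[
H=\log\lambda_1+P+\varphi(u),\qquad P=\frac{|\partial u|^2}{8K},\qquad
\varphi(a)=-A\log(1+a),
\]
where the uniform constant $A\ge1$ is chosen at the end. The constants $C$ in
the displayed inequalities do not depend on $A$. With $\delta=1/(6A)$ we have,
on $[0,N]$,
\begin{equation}\label{phi}
\frac{A}{1+N}\le-\varphi'\le A,\qquad \varphi''=6\delta\varphi'^2 .
\end{equation}
By Theorem \ref{thm0}, $P+\varphi(u)$ is bounded. So it suffices to bound
$\lambda_1/K$ at a maximum point of $H$, and we may assume that
$\lambda_1\ge1/\delta$ there.

At this point choose transverse holomorphic normal coordinates for $\omega$ in
which $h=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Nearby we have
$h_{1\bar1}/g_{1\bar1}\le\lambda_1$, with equality at the origin. So the smooth
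function
\[
\tilde H=\log(h_{1\bar1}/g_{1\bar1})+P+\varphi(u)
\]
also has a local maximum at the origin, where all computations now take place.
Write
\[
L=\sum_if_i\,\partial_i\partial_{\bar i},\qquad \cF=1+\sum_if_i,\qquad
S=\sum_if_i\lambda_i^2,
\]
\[
w_i=\frac{\partial_ih_{1\bar1}}{\lambda_1},\qquad
Q_i=\sum_k\big(|u_{ki}|^2+|u_{k\bar i}|^2\big),\qquad
I=\{i:\ \lambda_i\ge-\delta\lambda_1,\ f_1\le\delta f_i\}.
\]
If $i\notin I$, then $\delta^2\lambda_1^2\le\lambda_i^2$ or $\delta f_i\le f_1$.
In either case
\begin{equation}\label{notI}
f_i\le\frac{S}{\delta^2\lambda_1^2}\qquad(i\notin I).
\end{equation}

\emph{The eigenvalue term.} With $\mathbf g=(g_{i\bar j})$, equation \eqref{equ}
evaluates $F$ on the Hermitian matrix
$\mathbf g^{-1/2}h\,\mathbf g^{-1/2}=h+O(\lambda_1|z|^2)$. Apply $\partial_k$
and $\partial_1\partial_{\bar1}$ to the equation and use \eqref{deriv}. The
second derivative of $F$ contributes at most
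$\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|\partial_1h_{i\bar j}|^2$, and
each term of this sum is nonpositive. Keeping those with $i\in I$ and $j=1$, we
find
\begin{gather}
\sum_if_i\,u_{i\bar ik}=O(\cF),\label{once}\\
\sum_if_i\,\partial_1\partial_{\bar1}h_{i\bar i}\ge
\sum_{i\in I}\frac{f_i-f_1}{\lambda_1-\lambda_i}|\partial_1h_{i\bar1}|^2
-C\lambda_1\cF .\label{twice}
\end{gather}
Partial derivatives of $u$ commute, so
$\partial_1\partial_{\bar1}h_{i\bar i}=\partial_i\partial_{\bar i}h_{1\bar1}+O(1)$
and $\partial_1h_{i\bar1}=\lambda_1w_i+O(1)$. For $i\in I$, since
$\delta\lambda_1^2\ge1$,
\[
\frac{f_i-f_1}{\lambda_1(\lambda_1-\lambda_i)}|\partial_1h_{i\bar1}|^2
\ge\frac{1-\delta}{1+\delta}\,f_i\,\big|w_i+O(\lambda_1^{-1})\big|^2
\ge(1-3\delta)f_i|w_i|^2-Cf_i .
\]
As $L\log(h_{1\bar1}/g_{1\bar1})
=\lambda_1^{-1}Lh_{1\bar1}-\sum_if_i|w_i|^2+O(\cF)$, \eqref{twice} gives
\begin{equation}\label{Llog}
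L\log\frac{h_{1\bar1}}{g_{1\bar1}}\ge
-3\delta\sum_{i\in I}f_i|w_i|^2-\sum_{i\notin I}f_i|w_i|^2-C\cF .
\end{equation}

\emph{The gradient term.} By \eqref{once} and the Cauchy--Schwarz inequality,
\begin{equation}\label{LP}
LP\ge\frac1{8K}\sum_if_iQ_i-C\cF,\qquad |P_i|^2\le\frac{Q_i}{32K}.
\end{equation}
The condition $\tilde H_i=0$ reads $w_i=-P_i-\varphi'u_i$, so
\begin{equation}\label{crit}
|w_i|^2\le\frac{Q_i}{16K}+2\varphi'^2|u_i|^2 .
\end{equation}

\emph{The subsolution term.} Take $\zeta=\sqrt R\,\mathrm dz_1$ in \eqref{sub}.
Since $F$ lies below its tangent plane at $h$, we get
$\kappa\le\sum_if_i(\beta_{i\bar i}-\kappa-\lambda_i)+Rf_1$. Hence
\begin{equation}\label{Lu}
-Lu\ge\kappa\cF-Rf_1\ge\kappa\cF-\frac{RS}{\lambda_1^2}.
\end{equation}

Now add \eqref{Llog}, \eqref{LP} and
$L\varphi(u)=\varphi'Lu+\varphi''\sum_if_i|u_i|^2$, and insert \eqref{crit}. By
\eqref{phi}, the term with $\varphi''$ absorbs
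$6\delta\varphi'^2\sum_{i\in I}f_i|u_i|^2$. We are left with
\[
0\ge L\tilde H\ge\frac1{16K}\sum_if_iQ_i-2A^2\sum_{i\notin I}f_i|u_i|^2
+\varphi'Lu-C\cF .
\]
Using $Q_i\ge|u_{i\bar i}|^2\ge\frac12\lambda_i^2-C$ together with
\eqref{notI}, \eqref{Lu} and \eqref{phi}, we conclude that
\[
0\ge\Big(\frac1{32K}-\frac{72A^4K+AR}{\lambda_1^2}\Big)S
+\Big(\frac{A\kappa}{1+N}-C\Big)\cF .
\]
Choose $A$ so that the second bracket is positive. Then the first is negative,
so $\lambda_1^2\le32K(72A^4K+AR)$. This is the required bound for $\lambda_1/K$.
\end{proof}

\section{First Order Estimate}\label{sec1}

The modulus of continuity from Section \ref{sec0} now closes the estimates, by
the interpolation used in \cite{CL}.

\begin{thm}\label{thm1}
We have $\sup_M|\partial u|\le C$, and hence
$\sup_M|\partial\bar\partial u|\le C$.
\end{thm}

\begin{proof}
A smooth function $v$ on a closed Euclidean ball $B_r$ centered at $0$ satisfies
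\[
|Dv(0)|\le C\Big(r^{-1}\osc_{B_r}v+r\sup_{B_r}|\Delta v|\Big),
\]
with $C$ depending only on the dimension \cite[Section 3.4]{GT}. Apply this to
$u$ as a function of $z$, in one of our charts, around a maximum point of
$|\partial u|$. The Euclidean Laplacian of $u$ is $4\sum_iu_{i\bar i}$, which is
$O(K)$ by Theorem \ref{thm2}. So there is a uniform $C_2\ge1$ such that, for all
$r$ below a uniform radius,
\[
\sqrt{K-1}\le C_2\big(r^{-1}\osc_{B_r}u+rK\big).
\]
Let $\varepsilon=1/(4C_2)$ and $r=\varepsilon/\sqrt K$. If $K$ exceeds a
suitable uniform constant, then this $r$ is allowed, and
$\osc_{B_r}u\le\varepsilon^2$ by Theorem \ref{thm0}. We obtain
$\sqrt{K-1}\le\frac12\sqrt K$, that is, $K\le\frac43$. Thus $K$ is uniformly
bounded.
\end{proof}

The last step is standard. We use the following form of the
Evans--Krylov--Caffarelli theorem \cite[Theorems 6.6 and 8.1]{CC}. Let
$\mathcal G(X,z)$ be defined for real symmetric matrices $X$ and $z\in B_1$.
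Assume that it is concave and uniformly elliptic in $X$, and that
\[
|\mathcal G(0,z)|\le C_0,\qquad
|\mathcal G(X,z)-\mathcal G(X,z')|\le C_0(1+|X|)\,|z-z'| .
\]
Then smooth solutions of $\mathcal G(D^2v,z)=0$ satisfy
$\|v\|_{C^{2,\alpha_0}(B_{1/2})}\le C'(1+\sup_{B_1}|v|)$. Here
$\alpha_0\in(0,1)$ and $C'$ depend only on the dimension, the ellipticity
constants and $C_0$. The reduction to this theorem below follows \cite{Wa,TWWY}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{thm1}, $\lambda(h)$ takes values in
$\mathcal K=\{\lambda\in\Gamma:f(\lambda)\ge\sigma_0,\ |\lambda|\le C\}$. This
set is compact because $\sigma_0>\sup_{\partial\Gamma}f$. For an arbitrary
Hermitian matrix $Y$ put
\[
\tilde F(Y)=\min\big\{F(Z)+DF_Z(Y-Z):\ \lambda(Z)\in\mathcal K\big\}.
\]
Then $\tilde F$ is concave and uniformly elliptic, and $\tilde F(Y)=F(Y)$ when
$\lambda(Y)\in\mathcal K$. Let $X\mapsto X^{1,1}$ be the linear map that sends a
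real Hessian $D^2v$ on $\C^n$ to $(v_{i\bar j})$. It preserves nonnegativity,
and $\tr X^{1,1}=\frac14\tr X$. Therefore, in each chart,
\[
\mathcal G(X,z)=\tilde F\big(\mathbf g^{-1/2}(\beta+X^{1,1})\,
\mathbf g^{-1/2}\big)-\psi
\]
satisfies the hypotheses above with uniform constants, and
$\mathcal G(D^2u,z)=0$. Together with Theorem \ref{thm0}, this bounds $u$ in
$C^{2,\alpha_0}$.

Finally, differentiate \eqref{equ} once. Each first derivative of $u$ solves a
linear, uniformly elliptic equation whose coefficients and right-hand side are
uniformly bounded in $C^{\alpha_0}$. The interior Schauder estimate
\cite[Theorem 6.2]{GT} bounds $u$ in $C^3$. Since $u$ does not depend on $s$,
these are bounds on $M$, and they control $\|u\|_{C^{2,\alpha}(M,g)}$ for every
$\alpha\in(0,1)$.
\end{proof}

\end{document}
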